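# Exact parameter fitting and high cutoff limit in three-flavor Nambu–Jona-Lasinio model with various regularizations

Claude

*Autonomous unpublished manuscript*

## Abstract

We treat the parameter fitting of the three-flavor Nambu–Jona-Lasinio model analytically at leading order in $1/N_c$. In any regularization, once $f_\pi$ has fixed the light constituent mass, the fit to $m_\pi$, $m_{\rm K}$ and $m_{\eta'}$ reduces to one equation. For a class of regularizations containing the three- and four-dimensional cutoffs and the Pauli–Villars and proper-time methods, we prove that the fit is unique at high cutoff and find its limit in closed form. The limit is independent of the regularization: $m_\eta\to549$ MeV, $f_{\rm K}\to154$ MeV, $\chi^{1/4}\to201$ MeV, and the unmixed sigma mass tends to $m_\pi$. The dimensionless six-point coupling, previously reported to approach a nonzero constant, tends to zero. We also prove that in all four methods the fitted vacuum is a saddle point of the effective potential for every cutoff above 200 GeV. With the physical pion and kaon masses, a stable limit would need an $\eta'$ lighter than 773 MeV.

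## 1. Introduction

The pseudoscalar nonet reflects both the breaking of chiral symmetry and the $U_{\rm A}(1)$ anomaly. The Nambu–Jona-Lasinio (NJL) model [1] with the Kobayashi–Maskawa–'t Hooft term [2] is a standard description of these effects (for reviews, see [3, 4]). It is not renormalizable, so one must ask how its predictions depend on the regularization and on the cutoff $\Lambda$.

Kohyama, Kimura and Inagaki [5] studied this question by solving six coupled equations numerically. They used the three- and four-dimensional cutoffs (3D, 4D) and the Pauli–Villars (PV), proper-time (PT) and dimensional regularizations. For the first four they found reliable values of $f_{\rm K}$, $m_\sigma$ and the topological susceptibility $\chi$ even with $\Lambda$ above the hadronic scale. From cutoffs up to about 8 GeV they inferred that $G\Lambda^2$ and $K\Lambda^5$ approach constants as $\Lambda\to\infty$. Kraatz and Stillger [6] later gave numerical fits at hadronic cutoffs which include the imaginary parts of the loops.

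Some analytic results are known. The two-flavor fit was reduced to one equation in [7], and the removal of the cutoff for two flavors at isospin density was treated in [8]. The closest work is [9]. There $G$ and $K$ were eliminated with the pion and kaon conditions, and the four-dimensional limit of the dimensional regularization was taken. The constituent masses stay finite in that limit, and the strange one was found numerically. It is also well known that the NJL model at high cutoff becomes a Yukawa theory with logarithmically small couplings [10], and that the anomaly lowers the singlet scalar mass [11].

Here we determine the high cutoff behavior of the fit of [5]. We obtain its existence, its uniqueness and the limits of its predictions, and we show that stability of the vacuum bounds the cutoff from above. All numbers below come from substitution in the displayed formulas.

Section 2 defines the model and the regularizations. The fit is solved in Sec. 3. Section 4 contains the predictions and the stability analysis. Sections 5 and 6 give discussions and conclusions, and two calculations are left to the Appendices.

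## 2. Model and regularizations

### 2.1. The NJL model

The Lagrangian is

$$
\mathcal L=\bar q(i\gamma^\mu\partial_\mu-\hat m)q+G\sum_{a=0}^8\left[(\bar q\lambda_aq)^2+(\bar qi\gamma_5\lambda_aq)^2\right]-K\left[\det\bar q(1-\gamma_5)q+{\rm h.c.}\right],
$$

with $m_d=m_u$. In terms of $\sigma_i=-\langle\bar q_iq_i\rangle$, the leading order effective potential is [4, 5]

$$
\Omega=2G\sum_i\sigma_i^2+4K\sigma_u\sigma_d\sigma_s+\sum_i\Omega_q(m_i^*),\qquad m_i^*=m_i+4G\sigma_i+2K\sigma_j\sigma_k, \tag{1}
$$

where $i,j,k$ are distinct. The quark loop obeys $\Omega_q'(m)=-\sigma(m)$, where $\sigma(m)=mJ(m)$ and $J$ is the quadratically divergent integral. The gap equations read $\sigma_i=\sigma(m_i^*)$. We write

$$
M=m_u^*,\qquad S=m_s^*,\qquad \xi=S/M,\qquad \zeta=\sigma_s/\sigma_u,\qquad J_i=J(m_i^*).
$$

The pseudoscalar and scalar polarizations are

$$
\Pi^{ij}_{\rm p}=\tfrac12(J_i+J_j)+\tfrac12\left[p^2-(m_i^*-m_j^*)^2\right]I_{ij}(p^2),\qquad
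\Pi^{ii}_{\rm sc}=J_i+\tfrac12\left(p^2-4m_i^{*2}\right)I_{ii}(p^2), \tag{2}
$$

where $I_{ij}$ is the logarithmically divergent integral. As in [5], only its real part is kept above the quark–antiquark threshold.

In the basis $((\bar uu+\bar dd)/\sqrt2,\ \bar ss)$, the isoscalar masses are the zeros of

$$
\det\left[{\rm diag}\left(1/\Pi^{uu},1/\Pi^{ss}\right)-\mathsf C_\pm\right],\qquad
\mathsf C_\pm=\begin{pmatrix}4G\pm2K\sigma_s&\pm2\sqrt2K\sigma_u\\ \pm2\sqrt2K\sigma_u&4G\end{pmatrix}. \tag{3}
$$

The upper sign is for scalars and the lower one for pseudoscalars. The matrix $\mathsf C_-$ is the matrix $4\hat{\bf K}$ of [5], rotated from the singlet–octet basis.

### 2.2. Regularization procedures

Masses are in GeV unless stated otherwise. Put $c=N_c/4\pi^2$ and

$$
\Delta_{ij}=(1-x)m_i^{*2}+xm_j^{*2}-x(1-x)p^2 .
$$

We consider any regularization for which, for masses up to 1 and $|p^2|\le1$,

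$$
J(m)=c\rho\Lambda^2-c\int_0^{m^2}\!du\left[\ln\frac{\bar\Lambda^2}{u}+\nu+r(u)\right],\qquad
I_{ij}=c\left[\int_0^1\!dx\,\ln\frac{\bar\Lambda^2}{|\Delta_{ij}|}+r_{ij}\right]. \tag{4}
$$

Here $\bar\Lambda=b\Lambda$, and the constants satisfy $\rho\ge b^2>0$ and $0\le\nu\le1$. The remainders are continuous and bounded by $\vartheta=O(\Lambda^{-2}\ln\Lambda)$. The derivatives $m^*\partial_{m^*}r_{ij}$ and $\partial_{p^2}r_{ij}$ are of the same order.

The formula for $f_{\rm K}$ also contains an integral $I^x_{us}$, which is $I_{us}$ with a weight $x$ inserted. For it we need the same representation with a bounded remainder.

Appendix A shows that the four methods of [5] belong to this class, with $\vartheta\le10^{-3}$ for $\Lambda\ge200$. Their constants are as follows, where $\gamma$ is Euler's constant.

| | 3D | 4D | PV | PT |
|---|---|---|---|---|
| $\rho$ | 2 | 1 | 1 | 1 |
| $b^2$ | $4/e^2$ | $1/e$ | $1/e$ | $e^{-\gamma}$ |
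| $\nu$ | 0 | 0 | 1 | 0 |

## 3. Parameter fitting

### 3.1. Fitting procedure

The input of [5] is

$$
m_\pi=138,\quad f_\pi=92,\quad m_{\rm K}=495,\quad m_{\eta'}=958\quad({\rm MeV}). \tag{5}
$$

Define

$$
\Pi_\pi=\Pi_{\rm p}^{uu}(m_\pi^2),\quad \Pi_{\rm K}=\Pi_{\rm p}^{us}(m_{\rm K}^2),\quad \Pi_u=\Pi_{\rm p}^{uu}(m_{\eta'}^2),\quad \Pi_s=\Pi_{\rm p}^{ss}(m_{\eta'}^2).
$$

The fitting conditions are the two gap equations, the vanishing of the pseudoscalar determinant (3) at $m_{\eta'}^2$, and

$$
f_\pi^2=M^2I_{uu}(0),\qquad 4G+2K\sigma_s=1/\Pi_\pi,\qquad 4G+2K\sigma_u=1/\Pi_{\rm K}. \tag{6}
$$

We take $\Lambda$ as the free parameter. By a *fit* we mean a solution with $K>0$ and $0<M<S\le1$. All the 3D, 4D, PV and PT fits tabulated in [5] are of this kind.

With a normalization $\omega$ to be chosen later, define

$$
P[\Pi]=\frac1\omega\left(\frac1{J_u}-\frac1\Pi\right),\qquad P_\alpha=P[\Pi_\alpha],\qquad A=\frac{2K\sigma_u}{\omega},
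$$

$$
\delta=P_{\rm K}-P_\pi,\qquad V=P_s-P_{\rm K},\qquad W=P_u-2P_{\rm K}+P_\pi .
$$

The last two conditions in (6) are equivalent to

$$
\delta=A(\zeta-1),\qquad 4G=1/J_u-\omega(P_{\rm K}+A). \tag{7}
$$

The $\eta'$ condition then becomes

$$
(P_u-P_\pi-2A\zeta)(P_s-P_\pi-A\zeta)=2A^2. \tag{8}
$$

By (7), the left side equals $(W-2A)(V-A)$. The terms in $A^2$ therefore cancel, and $VW=A(2V+W)$. For $VW\ne0$ and $\zeta\neq1$ we arrive at

$$
\boxed{\ \Phi\equiv\zeta-1-\delta\left(\frac1V+\frac2W\right)=0.\ } \tag{9}
$$

This equation contains neither the couplings nor the current masses. The first condition in (6) gives $M$, Eq. (9) gives $S$, and Eq. (7) gives $G$ and $K$. The gap equations finally give

$$
m_u=\omega\sigma_uP_\pi,\qquad m_s=\omega\sigma_u\left[\zeta\left(P_{\rm K}+A-P[J_s]\right)-A\right]. \tag{10}
$$

Each step is reversible. We have not used (4), so the reduction is exact at any cutoff and also holds in the dimensional regularization.

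As a check of conventions, take the 4D entry $(\Lambda,M,S)=(1421,191,400)$ MeV of [5]. With these rounded masses, $\zeta-1=0.79$ and $\delta(1/V+2/W)=0.80$.

### 3.2. Loop functions at high cutoff

We now use (4) and choose

$$
\ell=\frac1\kappa=\ln\frac{\bar\Lambda^2}{m_{\eta'}^2}+2,\qquad \tau=\frac{c}{2\kappa J_u},\qquad \omega=\frac{\tau}{J_u}.
$$

Then $\tau=O(\ell/\Lambda^2)$, and we have exactly

$$
P[\Pi]=\frac{\hat P}{1+\tau\hat P},\qquad \hat P=\frac{2\kappa}{c}(\Pi-J_u). \tag{11}
$$

Put $z_{ij}=\kappa I_{ij}/c$ and $T=\kappa(J_u-J_s)/c$. Equation (2) gives $\zeta=\xi(1-2\tau T)$ and

$$
\begin{aligned}
\hat P_\pi&=m_\pi^2z_{uu}(m_\pi^2), & \hat P_{\rm K}&=k-T,\quad k\equiv\left[m_{\rm K}^2-(S-M)^2\right]z_{us}(m_{\rm K}^2),\\
\hat P_u&=m_{\eta'}^2z_{uu}(m_{\eta'}^2), & \hat P_s&=m_{\eta'}^2z_{ss}(m_{\eta'}^2)-2T .
\end{aligned} \tag{12}
$$

For $0<p^2\le1$,

$$
z_{ij}=1+\kappa\left[\ln\frac{m_{\eta'}^2}{p^2}+g_{ij}-2+r_{ij}\right],\qquad g_{ij}=-\int_0^1dx\,\ln\frac{|\Delta_{ij}|}{p^2}. \tag{13}
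$$

Write $\Delta_{ij}=p^2(x-x_-)(x-x_+)$. For any complex $y$, the integral $-\int_0^1\ln|x-y|\,dx$ is at most $1+\ln2$. For $y\in[0,1]$ it equals $1+h(y)$, where $h(y)=-y\ln y-(1-y)\ln(1-y)\ge0$. Above threshold both roots lie in $[0,1]$. Using also $|\Delta_{ij}|\le1$, we obtain

$$
\ln p^2\le g_{ij}\le2+2\ln2\quad\text{always},\qquad g_{ij}=2+h(x_-)+h(x_+)\ge2\quad\text{above threshold}. \tag{14}
$$

Finally, put $F^2=f_\pi^2/c$ and $N=I_{uu}(0)/c$. The condition on $f_\pi$ reads

$$
M^2=\frac{F^2}{N},\qquad N-\ln N=\ell-2+\ln\frac{m_{\eta'}^2}{F^2}+r_{uu}(0). \tag{15}
$$

### 3.3. Fitted parameters with respect to $\Lambda$

We allow any input with $f_\pi>0$, $0<m_\pi<m_{\rm K}$ and $2m_{\rm K}^2-m_\pi^2<m_{\eta'}^2<1$. Define

$$
d=m_{\rm K}^2-m_\pi^2,\qquad D=m_{\eta'}^2-m_{\rm K}^2,\qquad a=\frac{D(D-d)}{3D-d},\qquad \xi_\infty=1+\frac da. \tag{16}
$$

Note that $D>d$ and $1/a=1/D+2/(D-d)$. The input (5) gives $a=0.167696$ and $\xi_\infty=2.34756$.

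*For all sufficiently large $\Lambda$ there is exactly one fit, and it satisfies*

$$
\xi=\xi_\infty+O(\kappa),\qquad A=a+O(\kappa). \tag{17}
$$

We prove this in three steps.

First, $M^2I_{uu}(0)$ is increasing on $0<M\le1$ for large $\Lambda$. It starts from zero and ends above $f_\pi^2$. So $M$ exists and is unique, and (15) gives $N=\ell+O(\ln\ell)$ and $M^2=O(\kappa)$.

Second, we show that $\xi$ stays bounded. By (13) and (14), each $z_{ij}$ in (12) is $1+O(\kappa)$. By (4), $T=S^2-M^2+O(\kappa)$. Both estimates are uniform in $M\le S\le1$, and so are

$$
\delta=d-2S^2+o(1),\qquad V=D+o(1),\qquad W=D-d+4S^2+o(1).
$$

Equation (9) then forces $\zeta-1\le d/a+o(1)$. Hence every fit has $\xi\le\xi_\infty+1$ for large $\Lambda$.

Third, consider $1\le\xi\le\xi_\infty+1$. Here $M^2$, $S^2$, $T$ and their $\xi$ derivatives are $O(\kappa)$, and all four loops in (12) are above threshold. The roots satisfy

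$$
x_-=\frac{m_i^{*2}}{p^2}\left(1+O(\kappa)\right),\qquad 1-x_+=\frac{m_j^{*2}}{p^2}\left(1+O(\kappa)\right),\qquad \partial_\xi x_\pm=O(\kappa).
$$

Thus $\partial_\xi g_{ij}=O(\kappa\ln\ell)$, and

$$
(P_\pi,P_{\rm K},P_u,P_s)=(m_\pi^2,m_{\rm K}^2,m_{\eta'}^2,m_{\eta'}^2)+O(\kappa),
$$

with $\xi$ derivatives of order $\kappa$. It follows that $\Phi=\xi-\xi_\infty+O(\kappa)$ and $\partial_\xi\Phi=1+O(\kappa)$. There is exactly one zero, and it has $K>0$. This proves (17).

Inserting (17) in (7) and (10), we find

$$
M\simeq\frac{F}{\sqrt\ell},\qquad m_u\simeq\frac{m_\pi^2F\sqrt\ell}{2\rho\Lambda^2},\qquad \frac{m_s}{m_u}\to R\equiv\frac{\xi_\infty m_{\rm K}^2+d}{m_\pi^2}, \tag{18}
$$

$$
G\Lambda^2\to\frac{\pi^2}{N_c\rho},\qquad K\Lambda^5\simeq\frac{a}{4c^2\rho^3F}\,\frac{\ell^{3/2}}{\Lambda}\to0. \tag{19}
$$

Here $\simeq$ means that the ratio of the two sides tends to one. The limit of $G\Lambda^2$ is the one found in [5]. The behavior $K\sim\Lambda^{-5}$ inferred there does not persist, and both constituent masses tend to zero.

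## 4. Model predictions

### 4.1. Meson properties and topological susceptibility

We first need the loops at general momentum. For equal masses $m$ and $p^2\le m^2$, one has $\Delta_{ii}\ge3m^2/4$. For $p^2\ge m^2$, Eq. (14) applies. Hence $\int_0^1\ln|\Delta_{ii}|\,dx=O(\ln\ell)$ on the fit, and

$$
P[\Pi^{ii}_{\rm p}(p^2)]\to p^2,\qquad P[\Pi^{ii}_{\rm sc}(p^2)]\to p^2 \tag{20}
$$

uniformly for $|p^2|\le1$. By (13) and (14), the $p^2$ derivatives also converge when $p^2$ is positive and bounded away from zero.

**The $\eta$ mass.** The pseudoscalar determinant (3), divided by $\omega^2$, tends to

$$
(m_{\rm K}^2+d+2a-p^2)(m_{\rm K}^2+a-p^2)-2a^2 .
$$

Its two simple zeros are $p^2-m_{\rm K}^2=D$ and $p^2-m_{\rm K}^2=ad/D$. For large $\Lambda$ the exact determinant therefore has one zero in $[0,1]$ besides $m_{\eta'}^2$, and

$$
m_\eta^2\to m_{\rm K}^2+\frac{(m_{\rm K}^2-m_\pi^2)(m_{\eta'}^2-2m_{\rm K}^2+m_\pi^2)}{3m_{\eta'}^2-4m_{\rm K}^2+m_\pi^2}. \tag{21}
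$$

**The kaon decay constant.** The definition used in [5, 9] is

$$
f_{\rm K}=\frac{MI_{us}(0)+(S-M)I^x_{us}(0)}{\left[I_{us}(0)-(S-M)^2\,\partial_{p^2}I_{us}(0)\right]^{1/2}} .
$$

At $p=0$ we have $M^2\le\Delta_{us}\le S^2$. Therefore $I_{us}=cN+O(1)$, $I^x_{us}=cN/2+O(1)$ and $(S-M)^2\partial_{p^2}I_{us}=O(1)$. With $cNM^2=f_\pi^2$ this gives

$$
\frac{f_{\rm K}}{f_\pi}\to\frac{1+\xi_\infty}{2}=1+\frac{d}{2a}. \tag{22}
$$

**The sigma mass.** Reference [5] neglects the mixing with $\bar ss$, so its condition is $\Pi_{\rm sc}^{uu}(m_\sigma^2)=\Pi_\pi$. Equation (20) gives $m_\sigma\to m_\pi$.

**The topological susceptibility.** Appendix B brings the formula of [12] to the exact form

$$
\chi=\frac{X^2}{X+Y},\qquad X=2K\sigma_u^2\sigma_s,\qquad \frac1Y=\frac2{m_u\sigma_u}+\frac1{m_s\sigma_s}. \tag{23}
$$

Since $\omega\sigma_u^2=f_\pi^2\ell/2N\to f_\pi^2/2$, Eqs. (10), (17) and (18) give

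$$
X\to\tfrac12f_\pi^2(a+d),\qquad Y\to\frac{f_\pi^2m_\pi^2}{4+2/(R\xi_\infty)}. \tag{24}
$$

None of these limits depends on $\rho$, $b$ or $\nu$. For the input (5) they take the following values, in MeV. The reference values are those used in [5, 9], with $\chi$ from the lattice [13].

| | $m_\eta$ | $f_{\rm K}$ | $m_\sigma$ | $\chi^{1/4}$ |
|---|---|---|---|---|
| $\Lambda\to\infty$ | 549.0 | 154.0 | 138 | 200.8 |
| Reference | 548 | 110 | 400–550 | $170\pm7$, $174\pm7$ |

All three quantities found reliable in [5] eventually leave their reference ranges.

### 4.2. Stability of the vacuum

The gap equations make $\Omega$ stationary, but need not make it a minimum. Consider variations with $\sigma_u=\sigma_d$, in the basis of (3). The matrix $\partial m^*/\partial\sigma$ is $\mathsf C_+$, and the gradient of $\Omega$ is $\mathsf C_+(\sigma-\sigma(m^*))$. At a fit, the Hessian is therefore

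$$
\mathsf C_+-\mathsf C_+\mathsf D\mathsf C_+,\qquad \mathsf D={\rm diag}(\sigma'(M),\sigma'(S)).
$$

At high cutoff both $\mathsf C_+$ and $\mathsf D$ are positive definite. The matrices $\mathsf C_+^{1/2}\mathsf D\mathsf C_+^{1/2}$ and $\mathsf D^{1/2}\mathsf C_+\mathsf D^{1/2}$ have the same eigenvalues. So the Hessian has the same signature as

$$
\mathsf H=\frac{\mathsf D^{-1}-\mathsf C_+}{\omega}=
\begin{pmatrix}P_\pi-P[\sigma'(M)]&-\sqrt2A\\-\sqrt2A&P_\pi+A\zeta-P[\sigma'(S)]\end{pmatrix}. \tag{25}
$$

From (4) and (11),

$$
-\hat P[\sigma'(M)]=4\kappa M^2\left[\ln\frac{\bar\Lambda^2}{M^2}+\nu+r\right],\qquad
-\hat P[\sigma'(S)]=2T+4\kappa S^2\left[\ln\frac{\bar\Lambda^2}{S^2}+\nu+r\right]. \tag{26}
$$

Both are $O(\kappa)$ on the fit, so

$$
\mathsf H\to\mathsf H_\infty=\begin{pmatrix}m_\pi^2&-\sqrt2a\\-\sqrt2a&m_{\rm K}^2+a\end{pmatrix}. \tag{27}
$$

In the remaining direction $\sigma_u-\sigma_d$, the corresponding entry tends to $m_\pi^2+2a\xi_\infty>0$. We conclude:

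*For large $\Lambda$ the fit is a local minimum of (1) if $a<a_c$ and a saddle point if $a>a_c$, where*

$$
a_c=\tfrac14\left(m_\pi^2+\sqrt{m_\pi^4+8m_\pi^2m_{\rm K}^2}\right). \tag{28}
$$

The physical pion and kaon masses give $a_c=0.0533$. The quantity $a$ increases with $m_{\eta'}$ and reaches $a_c$ at $m_{\eta'}=772.4$ MeV. The physical $\eta'$ is thus well inside the unstable region.

By (20), the scalar matrix in (3), divided by $\omega$, tends to $\mathsf H_\infty-p^2$. For the input (5), the mixed sigma propagator therefore has a tachyonic pole approaching $p^2=-(304\ {\rm MeV})^2$. This pole is missed when the mixing is neglected.

### 4.3. An explicit bound on the cutoff

*Take the input (5) and $N_c=3$, and suppose that $\kappa\le0.086$ and $\vartheta\le10^{-3}$. Then a fit exists, and every fit is a saddle point of (1). The assumptions hold in the 3D, 4D, PV and PT methods for every $\Lambda\ge200$ GeV.*

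The last assertion follows from $b^2\ge1/e$ and Appendix A. To prove the rest, we use

$$
m_\pi^2=0.019044,\quad m_{\rm K}^2=0.245025,\quad m_{\eta'}^2=0.917764,\quad F^2=0.111382 .
$$

**Basic estimates.** The assumptions give $\bar\Lambda^2>13900$. Hence, for $m\le1$, we have $J(m)\ge0.999\,c\bar\Lambda^2$ and $\sigma'(m)>0$, and also $\tau\le5\times10^{-4}$. All the $\hat P$ below satisfy $|\hat P|\le10$. In this range $P$ increases with $\hat P$, and $\hat P-1.01\tau\hat P^2\le P\le\hat P$.

A solution $M$ of (15) exists by continuity. Every solution has $N-\ln N=\ell+0.109+r_{uu}$, so that

$$
N\ge14.4,\qquad M\le0.088 .
$$

From (12)–(14) we obtain

$$
0.019\le P_\pi\le0.0277,\qquad P_u\ge0.917,\qquad 0<z_{us}(m_{\rm K}^2)\le1+2.708\kappa. \tag{29}
$$

For the lower bound on $P_\pi$ we used $|\Delta_{uu}|\le m_\pi^2$, which gives $g_{uu}\ge0$. If $S\le0.45$, then $T\le0.23$ by (4), and the $\bar ss$ loop at $m_{\eta'}^2$ is above threshold. In that case $P_s\ge0.917-2T$, and

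$$
\delta\le k-T-0.019,\qquad V\ge0.917-k-T,\qquad W\ge0.936-2(k-T). \tag{30}
$$

Since $k\le0.303$, both $V$ and $W$ are then positive.

The function $T$ increases with $\xi$, and (4) gives

$$
T=\kappa F^2\left[\xi^2-1-\frac{\xi^2\ln\xi^2-(\xi^2-1)(1+\nu+\tilde r)}{N}\right],\qquad|\tilde r|\le2\vartheta .
$$

At $\xi=2.4$ the numerator lies between $0.55$ and $5.335$. Thus

$$
0.488\kappa\le T\big|_{\xi=2.4}\le4.76\,\kappa F^2\le0.531\kappa. \tag{31}
$$

**(i) Every fit has $S<0.45$.** If $S\ge0.45$, then (29) gives $k\le0.141$, while

$$
T\ge\kappa\,(0.45^2-M^2)\left[\ln(\bar\Lambda^2/0.45^2)-\vartheta\right]\ge0.186 .
$$

So $P_{\rm K}<0$ and $\delta<0$. By (7), this contradicts $K>0$ and $\zeta>1$.

**(ii) Every fit has $\xi<2.4$.** Suppose $\xi\ge2.4$ and $S<0.45$. Equation (15) implies

$$
\frac{\ell+2.708}{N}\ge1-\frac{\ln N-2.598}{N}\ge1-e^{-3.598}>0.972 .
$$

Therefore

$$
k\le(m_{\rm K}^2-1.96M^2)(1+2.708\kappa)\le0.2451+0.452\kappa .
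$$

Together with $T\ge0.488\kappa$ and (30), this gives $\delta\le0.2261$ and $W\ge0.4458$.

The ratio $(k-T-0.019)/(0.917-k-T)$ increases with $k$ and decreases with $T$ in the range considered. It is therefore at most $0.2261/0.591$. Hence

$$
\delta\left(\frac1V+\frac2W\right)\le\frac{0.2261}{0.591}+\frac{0.4522}{0.4458}<1.398 .
$$

On the other hand, $\zeta$ increases with $\xi$, and $\zeta-1>1.399$ at $\xi=2.4$. Thus $\Phi>0$, and there is no fit.

**(iii) A fit exists.** At $\xi=1$ we have $\zeta=1$ and $\hat P_{\rm K}\ge m_{\rm K}^2$, so $\delta>0$ and $\Phi<0$. At $\xi=2.4$ we have $\Phi>0$ by (ii). Since $V$ and $W$ are positive in between, $\Phi$ has a zero there. At this zero $\delta>0$, so $K>0$.

**(iv) Every fit has $A>0.159$.** We know that $\zeta\le\xi<2.4$ and $2T\le0.0914$. If $A\le0.159$, the two factors on the left of (8) are at least

$$
0.917-0.0277-0.7632=0.1261,\qquad 0.917-0.0914-0.0277-0.3816=0.4163 .
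$$

Their product exceeds $0.0524$, whereas $2A^2\le0.0506$. This contradicts (8).

**(v) The Hessian is indefinite.** The relation $1/A=1/V+2/W$ gives $P_{\rm K}+A<P_s<1.1$. By (7), $4G\ge0.999/J_u$ and $2\sqrt2K\sigma_u\le10^{-3}/J_u$. So $\mathsf C_+$ is positive definite, and (25) applies.

The first expression in (26) is at most $4\kappa F^2(1+1.002/N)$. In the second, we replace $r$ by $\vartheta$. The result increases with $S$, and its square bracket is below $N$ at $\xi=2.4$. The second expression is therefore at most $\kappa F^2(2\times4.76+4\times5.76)$. Including the factor in (11), we find

$$
0<\mathsf H_{11}\le0.0277+0.0410,\qquad 0<\mathsf H_{22}\le0.0277+2.4A+0.3120 .
$$

Consequently,

$$
\det\mathsf H\le0.0687\,(0.3397+2.4A)-2A^2 .
$$

The right side is below $-0.001$ at $A=0.159$ and decreases for larger $A$. Hence $\det\mathsf H<0$, which completes the proof.

## 5. Discussions

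### 5.1. High scale behavior

The limiting mass matrices are the tree level matrices of the three-flavor linear sigma model [14] with both quartic couplings set to zero. The quark loop generates a quartic term of order $\kappa$, in line with [10]. The cubic anomaly term, however, is held fixed by $m_{\eta'}$. Once the quartic term is small, only $m_\pi^2$ resists the mixing term in (27), and it is too weak. The agreement of (21) with the observed $\eta$ mass is striking, but it is obtained around an unstable vacuum.

This local instability occurs in the potential (1) itself. It differs from the global instability of the stationary phase potential discussed in [15].

The regularizations also agree beyond the limit. With $\tau$ and the remainders set to zero, Eqs. (9) and (12)–(15) depend on the method only through $\bar\Lambda$ and $\nu$. Since $\partial_\xi\Phi\to1$ and the $\eta$ zero is simple, restoring these terms changes $M$, $S$, $m_\eta$ and $\chi$ by $O(\Lambda^{-2}\ln\Lambda)$. The 3D, 4D and PT values of these quantities thus coincide to all orders in $1/\ln\Lambda$ when

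$$
\Lambda_{\rm 4D}=\frac{2}{\sqrt e}\,\Lambda_{\rm 3D}=e^{(1-\gamma)/2}\Lambda_{\rm PT}.
$$

### 5.2. System of parameter fitting

Because the $\eta'$ lies above threshold, one may prefer a different condition for $K$. Keep (6), and choose $K$ in any way such that $\xi\to\xi_*\in(1,\infty)$. Equation (7) then gives $A\to d/(\xi_*-1)$, and the derivations of (22) and (27) go through with this value in place of $a$. Stability at high cutoff requires $d/(\xi_*-1)\le a_c$, that is,

$$
\lim f_{\rm K}/f_\pi\ge1+\frac{d}{2a_c}\approx3.12 .
$$

The observed ratio is about 1.2. So fitting $f_{\rm K}$ in place of $m_{\eta'}$ also leads to a saddle point.

### 5.3. Range of the results

We have worked at leading order in $1/N_c$, with the real part prescription of [5] and constituent masses up to 1 GeV. For the dimensional regularization, only Sec. 3.1 and Appendix B apply.

The limits are approached logarithmically, and they do not contradict the numerical values found in [5] at a few GeV. The bound of 200 GeV is not optimal. Evaluating (9) and (25) by hand without power corrections suggests that $\det\mathsf H$ changes sign between $M=110$ and $100$ MeV, or $\Lambda_{\rm 4D}$ between about 20 and 45 GeV. This last range is only an estimate.

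## 6. Summary and conclusions

We have reduced the parameter fitting of the three-flavor NJL model to the single equation (9). For all regularizations of the form (4), the fit is unique at high cutoff and its predictions have the common limits (21)–(24), with $m_\sigma\to m_\pi$. The constituent masses and $K\Lambda^5$ tend to zero.

The reliability of $f_{\rm K}$, $m_\sigma$ and $\chi$ observed in [5] is therefore confined to a finite range of cutoffs. In each of the 3D, 4D, PV and PT methods, a fit to the physical mesons can describe a stable vacuum only if $\Lambda<200$ GeV.

## Appendix A. Remainders of the regularized integrals

Put $y=\Delta_{ij}/\Lambda^2$. In the 3D, 4D and PT methods, the integrals of [5] have the Feynman parameter form $I_{ij}=c\int_0^1dx\,{\rm Re}\,L(y)$, with

$$
L_{\rm 3D}=2\ln\frac{1+\sqrt{1+y}}{\sqrt y}-\frac2{\sqrt{1+y}},\qquad
L_{\rm 4D}=\ln\frac{1+y}{y}-\frac1{1+y},\qquad
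L_{\rm PT}=\int_1^\infty\frac{dt}{t}e^{-yt}.
$$

Negative $y$ is reached by analytic continuation. In each case ${\rm Re}\,L=\ln(b^2/|y|)+\mathcal R(y)$, where

$$
\mathcal R_{\rm 3D}=2\ln\frac{1+\sqrt{1+y}}2+2-\frac2{\sqrt{1+y}},\quad
\mathcal R_{\rm 4D}=\ln(1+y)+\frac y{1+y},\quad
\mathcal R_{\rm PT}=\int_0^y\frac{1-e^{-t}}t\,dt .
$$

These functions are analytic at zero and obey $|\mathcal R|\le2.1|y|$ for $|y|\le10^{-2}$. In addition, $J(0)=c\rho\Lambda^2$ and $-dJ/dm^2=I_{ii}(0)$. Since $|y|\le1.25/\Lambda^2$, Eq. (4) follows with $\nu=0$.

The PV method of [5] has $J=c[\Lambda^2-m^2+m^2\ln(m^2/\Lambda^2)]$, so $\nu=1$ and $r=0$. Its subtractions in $I_{ij}$ give

$$
r_{ij}=\frac12\sum_{n=i,j}\int_0^1dx\,\ln\left[1+\frac{(1-x)(m_n^{*2}-xp^2)}{x\Lambda^2}\right].
$$

The argument of the logarithm lies between $1-\Lambda^{-2}$ and $1+2/(x\Lambda^2)$. For large $\Lambda$, therefore, $|r_{ij}|\le2\Lambda^{-2}[\ln(\Lambda^2/2)+2]$. This is below $10^{-3}$ for $\Lambda\ge200$. Differentiation produces denominators that are at least $x(\Lambda^2-2)+m_n^{*2}$, which gives the required bounds on the derivatives.

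In all four methods, inserting the weight $x$ leaves a bounded remainder.

## Appendix B. Topological susceptibility

We use the formula of [12] with the signs and the propagator given in Eqs. (19) and (30) of [9]. In the basis of (3) it reads

$$
\chi=4K^2\sigma_u^2\;v^T\left[\hat\Pi+\hat\Pi\,\Delta^+\hat\Pi\right]v,\qquad v=\left(\sigma_s,\ \sigma_u/\sqrt2\right)^T .
$$

Here $\hat\Pi=2\,{\rm diag}(J_u,J_s)$ and $\Delta^+=\tfrac12\mathsf C_-\left(1-\tfrac12\hat\Pi\mathsf C_-\right)^{-1}$. With $w=2Kv$, this is

$$
\chi=2\sigma_u^2\,w^T\left[{\rm diag}(1/J_u,1/J_s)-\mathsf C_-\right]^{-1}w .
$$

The gap equations give

$$
{\rm diag}(1/J_u,1/J_s)-\mathsf C_-={\rm diag}\left(\frac{m_u}{\sigma_u},\frac{m_s}{\sigma_s}\right)+\frac{ww^T}{K\sigma_s}.
$$

Put $t=w^T{\rm diag}(\sigma_u/m_u,\sigma_s/m_s)\,w$. Inverting the rank-one perturbation yields

$$
\chi=\frac{2\sigma_u^2t}{1+t/(K\sigma_s)} .
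$$

Since $2\sigma_u^2t=X^2/Y$ and $t/(K\sigma_s)=X/Y$, we obtain (23). The combination $Y$ is the one familiar from chiral effective theory [16].
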